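\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
\textbf{\large Optimal Probability Metaspaces: \\
A Sharp Quantitative Form of Vorob$'$ev's Theorem \\
and the Quantum Measurement Trees that Approach It}

\medskip

\bigskip
\textbf{Abstract}:
\end{center}\noindent
Hammond (2025a) places several experimental contexts in one Kolmogorov space, called a probability metaspace. In order to make the measured quantities into random variables on that space, he modifies them in a way that reveals the context completely. We determine how much must be revealed. For every finite system of contexts, every prior, and every continuous convex measure of information, we find the exact worst case over all consistent families of distributions. When any $k$ out of $n$ variables can be observed, for example, the worst mutual information under the uniform prior is $\log[\binom nk/(n-k+1)]$. The proof rests on a relative version of Vorob$'$ev's theorem: a set of contexts has a joint distribution in every consistent family if and only if it lies in an acyclic subcomplex. One finite family is the worst case for all priors and all these measures at once. On every compatibility graph, the bounds are approached by sequential projective measurements that have no order effects on the prepared state. If in addition distinct contexts share at most one variable, they are approached by commuting observables.

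\bigskip\noindent
\textit{Keywords:} Probability metaspace, multi-probability space, Vorob$'$ev's theorem, tree projection, contextuality, quantum measurement tree, almost quantum correlations.
\end{titlepage}

\section{Introduction and Outline}
\subsection{Probability Metaspaces}

Vorob$'$ev (1962) considered three fair binary variables, of which only two can be observed at a time. The pairs $X,Y$ and $X,Z$ always agree, while the pair $Y,Z$ always disagrees. No joint distribution has these marginals.

Hammond (2025a) describes this example, and also the double-slit experiment, by a two-stage measurement tree. A first lottery selects a context, and a second selects what is observed in that context. The paths through the tree form a classical probability space, which he calls a \emph{metaspace}. Hammond (2025b) applies the construction to finite-dimensional quantum observables. Avis et al.\ (2009) had used a similar one for Bell experiments.

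As Hammond points out, $X$, $Y$ and $Z$ are not measurable on his metaspace. He obtains random variables by giving each an extra value that means ``unobserved''. The three modified variables then identify the context with certainty.

\subsection{The Cost of Measurability}

Another remedy is to extend the probability measure until the original variables become measurable. The full outcome must still depend on the context, since otherwise a joint distribution would exist. We ask how weak this dependence can be made. Vorob$'$ev's theorem identifies the systems of contexts for which it can always be removed. We give the exact worst case for every finite system, in three steps.

\begin{enumerate}
\item Theorem \ref{th:relative} identifies the sets of contexts that always have a joint distribution. We call these sets \emph{tree-covered}. The theorem also supplies one consistent family in which each outcome is possible only in a tree-covered set of contexts.
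\item Theorem \ref{th:main} gives the exact worst-case dependence. It is the least information that a signal must carry in order to confine the context to a tree-covered set.
\item Theorems \ref{th:orderfree} and \ref{th:commuting} show that quantum measurements approach this worst case. The first covers all compatibility graphs, using measurements that commute on the prepared state. The second uses commuting operators, and requires in addition that distinct contexts share at most one variable.
\end{enumerate}

\subsection{Relation to Earlier Work}

Barrett and Gisin (2011) and Hall (2011) studied the mutual information between measurement settings and hidden variables. Grudka et al.\ (2014) made its minimum into a measure of contextuality, which they computed for several particular families. Theorem \ref{th:main} gives the largest value of their measure in every system of contexts.

The closest quantitative result we know is due to Horodecki et al.\ (2022). They show that, when the contexts are the edges of a graph, the largest ``rank of contextuality'' is the arboricity of the graph. Corollary \ref{cor:values} contains this result and extends it to all hypergraphs. The question of which sets of contexts always have a joint distribution was studied for position and momentum measurements by Auberson et al.\ (2004). Carbonnel et al.\ (2017) answer a related question for Sherali--Adams relaxations. Xu and Cabello (2019) show that commuting observables can produce some contextuality exactly when their compatibility graph is not chordal. Our quantum results concern how much they can produce.

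Tree-covered sets are those that have a \emph{tree projection} in the sense of Goodman and Shmueli (1984). Greco and Scarcello (2012) proved that tree projections characterize the power of local consistency for database relations. That result does not directly give ours, because locally consistent relations need not be the supports of consistent probability distributions.

Like the proofs in Beeri et al.\ (1983) and Atserias and Kolaitis (2020), ours starts from a chordless cycle or a hollow simplex. The idea of removing such obstructions by attaching extra labels appears in the finite model theory of Hodkinson and Otto (2003) and Hubi\v cka et al.\ (2022). The main new tools here are a recursion that preserves both probabilistic consistency and the absence of order effects, and the quantum model of Lemma \ref{lem:qseed} on which that recursion can operate.

\subsection{Outline of Paper}

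Section \ref{s:relative} proves the relative version of Vorob$'$ev's theorem. Section \ref{s:meta} uses it to construct optimal metaspaces, and works out some explicit values. Section \ref{s:quantum} treats quantum measurement trees. Section \ref{s:conclude} summarizes and states what remains open.

\section{Which Contexts Share a Probability Space?} \label{s:relative}
\subsection{Consistent Families}

Let $V$ be a finite set of variables. Let $C$ be a family of non-empty subsets of $V$, called \emph{contexts}, whose union is $V$. A \emph{complex} on $V$ is a family of subsets, called \emph{faces}, that contains all singletons and is closed under taking subsets. We write $\cK$ for the complex of all subsets of contexts.

Each variable $v$ has a standard Borel space $\Omega_v$ of outcomes. For $s\subseteq V$, put $\Omega_s=\prod_{v\in s}\Omega_v$. Let $\Omega=\Omega_V$, with product $\sigma$-algebra $\cA$, and let $\omega_s$ denote the restriction of $\omega\in\Omega$ to $s$.

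\begin{definition}
A \emph{consistent family} $\mu$ on a complex assigns to each face $s$ a probability measure $\mu_s$ on $\Omega_s$, in such a way that $\mu_{s'}$ is a marginal of $\mu_s$ whenever $s'\subseteq s$. It is \emph{finite} if every $\Omega_v$ is finite. A \emph{joint distribution} for a set $T$ of faces is a probability measure $Q$ on $\Omega$ whose marginal $Q_s$ equals $\mu_s$ for each $s\in T$.
\end{definition}

Let $\cA_c\subseteq\cA$ be generated by the coordinates in $c$, and let $\Prb_c$ be the measure that $\mu_c$ induces on $\cA_c$. Then $(\Omega,(\cA_c,\Prb_c)_{c\in C})$ is a consistent multi-probability space in Hammond's sense. Statements about all consistent families will allow the outcome spaces to vary.

\subsection{Tree-Covered Sets of Contexts}

The \emph{graph} of a complex has the two-element faces as its edges. The complex is \emph{flag} if every clique of this graph is a face. It is \emph{acyclic} if it is flag and its graph is chordal, meaning that every cycle of length at least four has a chord.\footnote{See Beeri et al.\ (1983) for equivalent definitions, and Atserias and Kolaitis (2020) for the equivalence with Vorob$'$ev's own condition.}

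\begin{definition}
A set $T\subseteq C$ is \emph{tree-covered} if there is an acyclic complex $\cD$ on $V$ with $T\subseteq\cD\subseteq\cK$.
\end{definition}

Any single context is tree-covered, as is any subset of a tree-covered set. The next lemma is the sufficiency half of Vorob$'$ev's theorem.

\begin{lemma} \label{lem:glue}
Every consistent family on an acyclic complex has a joint distribution for all the faces.
\end{lemma}

\begin{proof}
Use induction on $|V|$. By Dirac (1961), a chordal graph has a \emph{simplicial} vertex $v$, meaning one whose set $N$ of neighbours is a clique. So $N\cup\{v\}$ is a face, and it includes every face that contains $v$. The faces that omit $v$ form an acyclic complex on $V\setminus\{v\}$, and so have a joint distribution. Extend it by drawing $\omega_v$ from the conditional distribution of $\mu_{N\cup\{v\}}$ given $\omega_N$.
\end{proof}

Two examples show why Vorob$'$ev's theorem does not provide a converse for subsets of $C$. First, let $C$ consist of all triples from $\{1,\dots,6\}$. The contexts $124$, $235$, $136$ generate a complex that is not acyclic. Nevertheless they are tree-covered, because the face $123$ can be added.

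Second, let three observers have variables $u,u'$ and $v,v'$ and $w,w'$ respectively. Let every non-empty set with at most one variable from each observer be a context, and put
\[ T=\{uw,\ wv,\ vw',\ w'u,\ uv',\ v'u',\ u'v\}. \]
No chordless cycle of the graph of $\cK$ has all its edges in $T$. Yet $T$ is not tree-covered. The first four pairs force $\cD$ to contain the chord $uv$, and then $u,v',u',v$ is a chordless cycle in $\cD$. In general such an obstruction may emerge only after many steps, with several cases at each step. The construction below follows all the cases at once.

\subsection{Seeds}

\begin{lemma} \label{lem:seed}
If $\cK$ is not acyclic, there are a set $F$ of faces, each of size at least two, and a finite consistent family $\beta$ on $\cK$, such that every assignment $x$ of outcomes to all the variables has $\beta_f(x_f)=0$ for some $f\in F$.
\end{lemma}

\begin{proof}
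We choose a set $Z\subseteq V$, make its variables binary, and give each other variable only one outcome. It is then enough to define $\beta$ on the faces inside $Z$.

If $\cK$ is not flag, let $Z$ be a minimal clique that is not a face. Then $|Z|\ge3$, and the faces inside $Z$ are its proper subsets. Let $F=\{Z\setminus\{v\}\mid v\in Z\}$, and let each $\beta_f$ be uniform on the vectors with exactly one coordinate equal to $1$. By symmetry, these measures agree on overlaps. If $\beta_f(x_f)>0$ for all $f\in F$, then $\sum_{u\in Z}x_u-x_v=1$ for every $v\in Z$. So all the $x_v$ are equal, and $(|Z|-1)x_v=1$, which is impossible.

If $\cK$ is flag, let $Z$ be the vertex set of a chordless cycle of length at least four, and let $F$ be its set of edges. Take fair bits that disagree on one edge and agree on each of the others.
\end{proof}

\subsection{A Switching Construction} \label{ss:switch}

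Let $F$ be any set of faces of size at least two. Let $\beta$ be any finite consistent family on $\cK$, with outcome sets $X_v$. We call $\beta$ the \emph{seed}. For each $f\in F$, suppose we have a finite consistent family $\nu^f$ on the smaller complex
\[ \cK^f:=\{s\in\cK\mid f\not\subseteq s\}. \]
We use a separate copy of $\nu^f$ for each member of
\[ J:=\{(f,y)\mid f\in F,\ y\in X_f,\ \beta_f(y)=0\}. \]
Say that a variable $v$ with seed value $x_v$ \emph{reads} the copy $j=(f,y)$ if either $v\notin f$ or $x_v=y_v$. A new outcome of $v$ consists of a seed value $x_v$ together with an outcome $a^j_v$ in each copy $j$ that it reads.

For a face $s$ and $x\in X_s$, let $s(j,x)$ be the set of variables in $s$ that read $j=(f,y)$. If this set includes $f$, then $x_f=y$, which has probability zero. Hence
\begin{equation} \label{eq:legal}
\beta_s(x)>0 \ \Longrightarrow\ s(j,x)\in\cK^f \quad\text{for all } j=(f,y)\in J.
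\end{equation}
We may therefore define
\begin{equation} \label{eq:switch}
\mu_s(x,a):=\beta_s(x)\prod_{j=(f,y)\in J}\nu^f_{s(j,x)}(a^j),
\end{equation}
with the value $0$ when $\beta_s(x)=0$.

\begin{lemma} \label{lem:switch}
Equation \eqref{eq:switch} defines a finite consistent family on $\cK$. Suppose that $\omega=(x,a)$ assigns new outcomes to all the variables, and that $\beta_f(x_f)=0$ for some $f\in F$. Then every variable reads $j=(f,x_f)$, and for each $s\in\cK$ one has
\begin{equation} \label{eq:trap}
\mu_s(\omega_s)>0\ \Longrightarrow\ s\in\cK^f \text{ and } \nu^f_s(a^j_s)>0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $v\in s$, and seed values $x$ with $\beta_s(x)>0$. Because each $\nu^f$ is consistent, summing \eqref{eq:switch} over the outcomes $a^j_v$ deletes $v$ from each set $s(j,x)$. The remaining product does not depend on $x_v$, since what any other variable reads depends only on its own seed value. Summing over $x_v$ therefore gives $\mu_{s\setminus\{v\}}$. This proves consistency, and by iteration shows that $\mu_s$ has total mass one.

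For the second claim, every variable reads $j=(f,x_f)$ by definition. So $s(j,x_s)=s$, and \eqref{eq:trap} follows from \eqref{eq:legal} and \eqref{eq:switch}.
\end{proof}

\subsection{A Relative Version of Vorob$'$ev's Theorem}

Given a finite family $\mu$, say that a face $s$ is \emph{possible at} $\omega\in\Omega$ if $\mu_s(\omega_s)>0$.

\begin{theorem} \label{th:relative}
Every complex $\cK$ carries a finite consistent family $\mu^*$ such that, for each $\omega\in\Omega$, the faces possible at $\omega$ lie in some acyclic subcomplex of $\cK$. Consequently, for each $T\subseteq C$, the following are equivalent:
\begin{enumerate}
\item[(i)] $T$ is tree-covered;
\item[(ii)] $T$ has a joint distribution in every consistent family on $\cK$;
\item[(iii)] in the family $\mu^*$, all members of $T$ are possible at some common $\omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
Use induction on the number of faces. If $\cK$ is acyclic, any finite consistent family will do. Otherwise take $F$ and $\beta$ from Lemma \ref{lem:seed}. For each $f\in F$, let $\nu^f$ be the family that the induction hypothesis provides on $\cK^f$. Define $\mu^*$ by \eqref{eq:switch}.

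Given $\omega=(x,a)$, choose $f\in F$ with $\beta_f(x_f)=0$, and put $j=(f,x_f)$. By \eqref{eq:trap}, every face possible at $\omega$ is a face of $\cK^f$ that is possible at $a^j$ in the family $\nu^f$. These faces lie in an acyclic subcomplex of $\cK^f$, and so of $\cK$. This completes the induction, and shows that (iii) implies (i).

Lemma \ref{lem:glue} shows that (i) implies (ii). If (ii) holds, apply it to $\mu^*$. Any $\omega$ with positive probability under the resulting joint distribution satisfies (iii).
\end{proof}

Vorob$'$ev's theorem is the equivalence of (i) and (ii) when $T=C$. Gottlob et al.\ (2009) proved that deciding whether a tree projection exists is NP-hard. So property (ii) is NP-hard to decide for general $T$, although it is easy when $T=C$.

\section{Optimal Probability Metaspaces} \label{s:meta}
\subsection{Complete Metaspaces}

Fix a prior $q$ in the simplex $\Delta(C)$ of distributions over contexts. After each $\cA_c$ is identified with its index $c$, Hammond's metaspace has sample space $\Omega\times C$. Its events are the unions of sets $E\times\{c\}$ with $E\in\cA_c$, and its measure is given by
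\begin{equation} \label{eq:meta}
\Prb(E\times\{c\})=q_c\,\Prb_c(E)\qquad(c\in C,\ E\in\cA_c).
\end{equation}

\begin{definition}
A \emph{complete metaspace} for $(\mu,q)$ is a probability measure $\Prb$ on the whole product $\sigma$-algebra $\cA\otimes2^C$ that satisfies \eqref{eq:meta}. Its \emph{posterior} $p(\omega)\in\Delta(C)$ is the conditional distribution of the context given $\omega$.
\end{definition}

On a complete metaspace, every coordinate $\omega_v$ is a random variable with its original set of values. Given a continuous convex function $\Phi:\Delta(C)\to\R$, define
\begin{equation} \label{eq:cost}
I_\Phi(\mu,q):=\inf\nolimits_{\Prb}\ \Ex\,\Phi(p(\omega)),
\end{equation}
where $\Prb$ ranges over the complete metaspaces for $(\mu,q)$. The choice $\Phi(p)=\sum_cp_c\log(p_c/q_c)$, for a prior with full support, gives the least mutual information between outcome and context. The choice $\Phi(p)=\max_cp_c$ gives the least probability that the best guess of the context from the outcome is right.

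In Vorob$'$ev's example, six of the eight assignments satisfy exactly two of the three constraints. Choose one of these six uniformly, and then choose uniformly one of the two contexts that it satisfies. This is a complete metaspace for the uniform prior. Its mutual information is $\log\frac32$, whereas the variables with an ``unobserved'' value reveal $\log3$.

\subsection{The Exact Worst Case}

Let $D\subseteq\Delta(C)$ be the set of distributions whose support is tree-covered. It is closed, and it contains every vertex of the simplex. Define
\begin{equation} \label{eq:envelope}
\Phi^*(q):=\min\Big\{\int\Phi\,d\rho \ \Big|\ \rho \text{ is a probability measure on $D$ with mean } q\Big\}.
\end{equation}
The minimum exists by weak compactness. It is attained by a measure with finite support, because replacing all the points that have a given support by their barycentre cannot increase the integral. So \eqref{eq:envelope} is a finite-dimensional problem in which no outcome spaces appear.\footnote{Describing a signal by its distribution of posteriors follows Blackwell (1953). Envelopes like \eqref{eq:envelope} are familiar from Kamenica and Gentzkow (2011).}

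\begin{theorem} \label{th:main}
For every prior $q$, every continuous convex $\Phi$, and every consistent family $\mu$ on $\cK$, one has
\[ I_\Phi(\mu,q)\le\Phi^*(q). \]
The finite family $\mu^*$ of Theorem \ref{th:relative} gives equality for all $q$ and $\Phi$ simultaneously.
\end{theorem}

\begin{proof}
Let an optimal $\rho$ in \eqref{eq:envelope} give weights $\rho_i$ to finitely many points $p^i\in D$. By Lemma \ref{lem:glue}, the support of $p^i$ has a joint distribution $Q^i$. Draw an index $i$ with probability $\rho_i$. Then draw $\omega$ from $Q^i$ and, independently, draw $c$ from $p^i$. For $E\in\cA_c$ we have $Q^i(E)=\Prb_c(E)$ whenever $p^i_c>0$. Therefore
\[ \Prb(E\times\{c\})=\sum\nolimits_i\rho_i\,p^i_c\,Q^i(E)=q_c\,\Prb_c(E), \]
so $\Prb$ is a complete metaspace. Its posterior is the conditional expectation of $p^i$ given $\omega$. Jensen's inequality gives $\Ex\,\Phi(p(\omega))\le\sum_i\rho_i\Phi(p^i)=\Phi^*(q)$.

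Now let $\Prb$ be any complete metaspace for $(\mu^*,q)$. If $(\omega,c)$ has positive probability, then \eqref{eq:meta} implies that $c$ is possible at $\omega$. By Theorem \ref{th:relative}, it follows that $p(\omega)\in D$ almost surely. The distribution of $p(\omega)$ also has mean $q$, so it is feasible in \eqref{eq:envelope}. Hence $\Ex\,\Phi(p(\omega))\ge\Phi^*(q)$.
\end{proof}

\subsection{Some Explicit Values}

The \emph{rank of contextuality} of Horodecki et al.\ (2022) is the least number of probability measures on $\Omega$ such that each $\mu_c$ is a marginal of one of them. Write $d_{TV}$ for total variation distance.

\begin{corollary} \label{cor:values}
Over all consistent families on $\cK$, the following maxima hold, and each is attained by $\mu^*$.
\begin{enumerate}
\item[(a)] The largest rank of contextuality is the least number of tree-covered sets whose union is $C$.
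\item[(b)] The largest value of $\inf_Q\sum_cq_c\,d_{TV}(Q_c,\mu_c)$, where $Q$ ranges over probability measures on $\Omega$, is $1-\max\{q(T)\mid T\text{ is tree-covered}\}$.
\item[(c)] Suppose that $q$ is uniform and that the permutations of $V$ preserving $C$ act transitively on $C$. Then the largest value of the least mutual information is $\log(|C|/t)$, where $t$ is the largest size of a tree-covered set.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is immediate from Theorem \ref{th:relative}. For the upper bound in (b), take a joint distribution for a tree-covered set of greatest weight. For the lower bound, note that $d_{TV}(Q_c,\mu^*_c)$ is at least the $Q$-probability that $c$ is not possible at $\omega$. Multiply by $q_c$, sum over $c$, and apply Theorem \ref{th:relative} at each $\omega$.

For (c), each $p\in D$ has entropy at most $\log t$, so $\Phi(p)\ge\log(|C|/t)$. Equality holds when $p$ is uniform on a largest tree-covered set. The images of this $p$ under the symmetries have mean $q$. Now apply Theorem \ref{th:main}.
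\end{proof}

Suppose, for example, that $C$ consists of all $k$-element subsets of $n$ variables. Given an acyclic subcomplex, order the variables by repeatedly removing a simplicial vertex. No face has more than $k$ elements, so any face of size $k$ consists of its first variable together with all the later neighbours of that variable. The first variable cannot be among the last $k-1$, and hence $t\le n-k+1$. The contexts that contain $k-1$ fixed variables attain this bound. So the worst-case mutual information is exactly
\[ \log\frac{\binom nk}{n-k+1}. \]
When $n=3$ and $k=2$, this is $\log\frac32$.

\subsection{Nearly Extreme Families}

The quantum families constructed below have the defining property of $\mu^*$ only approximately.

\begin{definition}
A finite consistent family $\mu$ is \emph{$\eps$-extreme} if there are sets $R_c\subseteq\Omega_c$ with $\mu_c(R_c)\ge1-\eps$ such that $T(\omega):=\{c\in C\mid\omega_c\in R_c\}$ is tree-covered for every $\omega\in\Omega$.
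\end{definition}

\begin{lemma} \label{lem:approx}
If $\mu$ is $\eps$-extreme with $\eps<1/|C|$, then a set of contexts has a joint distribution if and only if it is tree-covered. If each $\mu^n$ is $\eps_n$-extreme and $\eps_n\to0$, then $I_\Phi(\mu^n,q)\to\Phi^*(q)$ for all $q$ and $\Phi$.
\end{lemma}

\begin{proof}
Under a joint distribution for $T$, the event $T\subseteq T(\omega)$ has probability at least $1-|C|\eps>0$. So $T$ is tree-covered. The converse is Lemma \ref{lem:glue}.

Next, let $h(p)$ be the minimum of $\sum_{c\notin T}p_c$ over tree-covered sets $T$. This function is continuous and non-negative, and it vanishes exactly on $D$. Choose complete metaspaces for $(\mu^n,q)$ that come within $1/n$ of the infimum in \eqref{eq:cost}, and let $\rho^n$ be the distributions of their posteriors. Then
\[ \int h\,d\rho^n\le\Prb\big(c\notin T(\omega)\big)=\sum\nolimits_cq_c\big(1-\mu^n_c(R_c)\big)\le\eps_n . \]
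So every weak limit point of $(\rho^n)$ is carried by $D$ and has mean $q$. By compactness, $\liminf I_\Phi(\mu^n,q)\ge\Phi^*(q)$. Theorem \ref{th:main} gives the opposite inequality.
\end{proof}

\section{Quantum Measurement Trees} \label{s:quantum}
\subsection{Order-Free and Commuting Models}

A \emph{quantum model} consists of a unit vector $\psi$ in a finite-dimensional Hilbert space and, for each variable $v$, mutually orthogonal projectors $P_v(a)$, indexed by a finite set $\Omega_v$, that sum to the identity. In the associated measurement tree, the preparation node selects a context. The variables of that context are then measured one after another, starting from $\psi$. Neither $\psi$ nor the projectors depend on the context.

\begin{definition}
A quantum model is \emph{order-free} on $\cK$ if, for each face $s$ and each $a\in\Omega_s$, the vector
\[ \psi_s(a):=\Big(\prod\nolimits_{v\in s}P_v(a_v)\Big)\psi \]
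is the same for every order of the factors. It is \emph{commuting} if the projectors of any two variables in a common face commute as operators.
\end{definition}

Every commuting model is order-free. An order-free model defines the family $\mu_s(a):=\|\psi_s(a)\|^2$. This family is consistent, because a variable that is to be summed out can be measured last. In Bell experiments, order-free models give the ``almost quantum'' correlations of Navascu\'es et al.\ (2015), a strictly larger class than commuting models give.

We assume that $\cK$ is flag, so that it is the clique complex of a \emph{compatibility graph}. This is the usual setting for projective measurements, since observables that commute in pairs can be measured jointly.

\subsection{A Quantum Seed}

The switching construction needs a seed whose forbidden outcomes have probability exactly zero. An arbitrarily small positive probability would invalidate \eqref{eq:legal}. We obtain exact zeros on every edge of a cycle by giving each variable one rare extra outcome.

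\begin{lemma} \label{lem:qseed}
Let $0<\eps<1$. Every cycle of length at least four carries an order-free model with the following properties. Each variable has a distinguished outcome $*$ of probability $\eps$. Every assignment that avoids $*$ has probability zero on some edge.
\end{lemma}

\begin{proof}
First consider a cycle with four variables $x_i$, where $i\in\Z_4$. Put $\lambda=\eps/8$.

\medskip\noindent\emph{Step 1: the distributions.}
Let $G=\Z_2^n$, and let $\sigma$ be the empirical distribution of $n^2$ independent uniform points of $G$. By Hoeffding's inequality, the probability that $|\sum_a\sigma(a)\chi(a)|>\lambda$ for some non-trivial character $\chi$ is at most $2^{n+1}e^{-n^2\lambda^2/2}$. Take $n$ so large that this bound is less than one and $n^8<2^n$. Fix a $\sigma$ whose non-trivial Fourier coefficients all have modulus at most $\lambda$.\footnote{This is the standard random construction of a small-bias distribution, a notion due to Naor and Naor (1993).} Since $n^8<2^n$, some $z\in G$ is not a sum of four points in the support of $\sigma$. Put $\sigma_0=\sigma_1=\sigma_2=\sigma$ and $\sigma_3(a)=\sigma(a+z)$.

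Each variable takes values in $G\cup\{*\}$, with distribution $m(*)=\eps$ and $m(a)=(1-\eps)2^{-n}$ for $a\in G$. Give $(x_i,x_{i+1})$ the distribution $\beta_i(a,b)=r_i(a,b)m(a)m(b)$, where
\[ r_i(a,b):=\begin{cases}2^n\sigma_i(a+b)&\text{if } a,b\in G,\\ 1&\text{otherwise.}\end{cases} \]
Both marginals of $\beta_i$ equal $m$. If all four $x_i$ lie in $G$, then the four elements $x_i+x_{i+1}$ sum to zero. By the choice of $z$, some $\beta_i(x_i,x_{i+1})$ must vanish.

Consider the operator on $L^2(m)$ with kernel $r_i-1$. The characters of $G$, extended by zero, and the indicator of $*$ form an orthogonal basis of eigenvectors. The eigenvalue of a non-trivial character is $1-\eps$ times the corresponding Fourier coefficient of $\sigma_i$, and the other two eigenvalues are zero. So the operator has norm at most $\lambda$. The product of two consecutive such operators has kernel
\[ \kappa_i(a,c):=\sum\nolimits_br_{i-1}(a,b)\,r_i(b,c)\,m(b)-1 \]
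and norm at most $\lambda^2$. The $m$-average of $\kappa_i$ in either argument is zero.

\medskip\noindent\emph{Step 2: signed measures on triples.}
Let $\tau_i$ be the signed measure on triples $(x_{i-1},x_i,x_{i+1})=(a,b,c)$ whose density with respect to $m\otimes m\otimes m$ is
\begin{equation} \label{eq:tau}
r_{i-1}(a,b)\,r_i(b,c)-\eps^{-1}\one\{b=*\}\,\kappa_i(a,c).
\end{equation}
Its marginals on $(a,b)$, $(b,c)$ and $(a,c)$ are $\beta_{i-1}$, $\beta_i$ and $m\otimes m$ respectively. Moreover, $\tau_i$ vanishes wherever $\beta_{i-1}(a,b)=0$ or $\beta_i(b,c)=0$, since neither can happen when $b=*$.

\medskip\noindent\emph{Step 3: a bilinear form.}
Let $L_i$ be the real space $L^2(\beta_i)$. Let $E_i$ be the space of functions of $x_i$ with mean zero. In $L_i$ one has
\begin{equation} \label{eq:angle}
|\langle g,h\rangle|\le\lambda\|g\|\,\|h\|\qquad(g\in E_i,\ h\in E_{i+1}).
\end{equation}
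Since $\lambda<1$, there is a direct sum decomposition $L_i=\R\oplus E_i\oplus E_{i+1}\oplus W_i$, where $W_i$ is the orthogonal complement of the first three summands.

Let $U$ be the formal direct sum of $\R$ and the eight spaces $E_i,W_i$, and regard each $L_i$ as a subspace of $U$. An element of $M_i:=L_{i-1}+L_i$ determines a function on the support of $\tau_i$, namely the sum of its components. Define
\[ B(g,h):=\int gh\,d\tau_i\qquad(g,h\in M_i). \]
These four definitions are compatible. On $M_i\cap M_{i+1}=L_i$, both give the inner product of $L_i$. On $M_i\cap M_{i+2}=\R\oplus E_{i-1}\oplus E_{i+1}$, both give integration against $m\otimes m$. The only pairs of summands that lie in no common $M_i$ are the pairs $W_i,W_{i+2}$. Setting $B=0$ between these defines a symmetric bilinear form on $U$.

\medskip\noindent\emph{Step 4: positivity.}
The summand $\R$ is $B$-orthogonal to the other eight, and on each summand $B$ is the original inner product. We claim that $|B(g,h)|\le\frac18\|g\|\,\|h\|$ whenever $g$ and $h$ belong to different summands.

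For $E_i,E_{i+1}$, this follows from \eqref{eq:angle}. The form vanishes between $E_i$ and $E_{i+2}$, and between $W_i$ and each of $E_i$, $E_{i+1}$, $W_{i+2}$. In each remaining case we can choose $i$, and name the two vectors, so that $g\in L_{i-1}$ and $h\in L_i$, with $g\in W_{i-1}$ or $h\in W_i$. The first term of \eqref{eq:tau} contributes $\Ex[\Ex(g\mid x_i)\,\Ex(h\mid x_i)]$, which is zero because one of the two conditional expectations is zero. So
\[ |B(g,h)|=\Big|\sum\nolimits_{a,c}g(a,*)\,\kappa_i(a,c)\,h(*,c)\,m(a)m(c)\Big|\le\frac{\lambda^2}{\eps}\,\|g\|\,\|h\| . \]
Here we used $\|g\|^2\ge\eps\sum_ag(a,*)^2m(a)$, and the same bound for $h$. Since $\lambda^2/\eps<\frac18$, the claim follows.

If $u\in U$ has constant component $u_0$ and other components $u_1,\dots,u_8$, then
\[ B(u,u)\ge u_0^2+\sum_{k=1}^8\|u_k\|^2-\frac18\sum_{1\le k\ne l\le8}\|u_k\|\,\|u_l\|\ge u_0^2+\frac18\sum_{k=1}^8\|u_k\|^2 . \]
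So $B$ is an inner product. Our Hilbert space is $(U,B)$, or its complexification, and $\psi$ is the constant $1$.

\medskip\noindent\emph{Step 5: the measurements.}
Let $H_i(a)$ be spanned by those elements of $L_{i-1}$ and of $L_i$ that vanish unless $x_i=a$. For different values of $a$, including $*$, these subspaces of $M_i$ are orthogonal by the definition of $B$. For $a\in G$, let $P_i(a)$ be the orthogonal projector onto $H_i(a)$, and let $P_i(*)=I-\sum_{a\in G}P_i(a)$. On both $L_{i-1}$ and $L_i$, every $P_i(a)$ then acts as multiplication by $\one\{x_i=a\}$. It follows that
\[ P_i(a)P_{i+1}(b)\psi=\one\{x_i=a,\ x_{i+1}=b\}=P_{i+1}(b)P_i(a)\psi . \]
This vector of $L_i$ has squared norm $\beta_i(a,b)$, as required.

Finally, divide any longer cycle into four non-empty arcs, and let all the variables of arc $i$ use the projectors $P_i$. Adjacent variables in the same arc commute, and they disagree with probability zero. So the stated properties carry over.
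\end{proof}

\subsection{Arbitrary Compatibility Graphs}

\begin{theorem} \label{th:orderfree}
If $\cK$ is flag, then for every $\eps>0$ there is an order-free model whose family is $\eps$-extreme. In particular, the supremum of $I_\Phi(\mu,q)$ over order-free models is $\Phi^*(q)$, for all $q$ and $\Phi$.
\end{theorem}

\begin{proof}
We prove the following claim by induction on the number of faces. For every flag complex $\cK$ and $0<\eps<1$, there are an order-free model and sets $Y_v\subseteq\Omega_v$, each of probability at least $1-\eps$, such that the faces possible at any $\omega\in\prod_vY_v$ lie in an acyclic subcomplex.

If $\cK$ is acyclic, give each variable only one outcome. Otherwise choose a chordless cycle of length at least four, with edge set $F$. As the seed, use the model of Lemma \ref{lem:qseed} with parameter $\eps/2$, and give each variable outside the cycle only one outcome, distinct from $*$. Every face meets the cycle in at most an edge, so this model $(\psi^0,P^0)$ is order-free on $\cK$. Define $J$ as in Section \ref{ss:switch}.

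Since each $f\in F$ is an edge, $\cK^f$ is again flag. Let $(\psi^f,P^f)$ and $Y^f_v$ be provided on $\cK^f$ by the induction hypothesis, with parameter $\eps/(2|J|)$. On the tensor product of the seed space with one copy for each $j=(f,y)\in J$, put
\[ \psi:=\psi^0\otimes\bigotimes_{j\in J}\psi^f,\qquad P_v\big(x_v,(a^j_v)\big):=P^0_v(x_v)\otimes\bigotimes_{j\in J}S^j_v . \]
Here $S^j_v=P^f_v(a^j_v)$ if $v$ reads $j$ when its seed value is $x_v$, and $S^j_v=I$ otherwise. For each $v$, these projectors are mutually orthogonal and sum to the identity.

Apply to $\psi$, in any order, one projector for each variable of a face $s$. The result is a tensor product whose first factor is $\psi^0_s(x)$. If this factor is zero, the result is zero for every order. If not, then \eqref{eq:legal} shows that each $s(j,x)$ is a face of $\cK^f$, so factor $j$ is $\psi^f_{s(j,x)}(a^j)$ for every order. The model is therefore order-free, and its family is \eqref{eq:switch}.

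Let $Y_v$ consist of the outcomes with $x_v\ne*$ and with $a^j_v\in Y^f_v$ in every copy that $v$ reads. Its complement has probability at most $\eps/2+|J|\cdot\eps/(2|J|)=\eps$. If $\omega=(x,a)\in\prod_vY_v$, then Lemma \ref{lem:qseed} gives an $f\in F$ on which $x_f$ has probability zero. For $j=(f,x_f)$, the assignment $a^j$ lies in $\prod_vY^f_v$. The claim now follows from \eqref{eq:trap} and the induction hypothesis.

To finish, let $R_c$ be the set of points of $\prod_{v\in c}Y_v$ that have positive probability. Then $\mu_c(R_c)\ge1-|V|\eps$. Given any $\omega$, replace each coordinate outside $Y_v$ by one inside $Y_v$. This can only enlarge $T(\omega)$, so $T(\omega)$ is tree-covered. The family is thus $|V|\eps$-extreme. Rescale $\eps$ and apply Lemma \ref{lem:approx}.
\end{proof}

\subsection{Commuting Observables}

The next proof adapts the inequality of Bell (1964). It then measures many copies of a system under a single choice of context, a device that Man\v cinska and Vidick (2014) applied to Hardy's paradox.

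\begin{theorem} \label{th:commuting}
Suppose that $\cK$ is flag and that distinct contexts share at most one variable. Then the conclusions of Theorem \ref{th:orderfree} hold for commuting models.
\end{theorem}

\begin{proof}
Let $T\subseteq C$ not be tree-covered. Consider the bipartite incidence graph that joins each context in $T$ to its variables. We first show that it has a cycle.

Suppose instead that it is a forest. Let $\cD$ be the complex generated by $T$ and the singletons. Take any cycle $v_1,\dots,v_k$ in the graph of $\cD$, and choose $c_i\in T$ containing $v_i$ and $v_{i+1}$, with indices taken modulo $k$. In the forest, the neighbours $c_i$ and $c_{i-1}$ of $v_i$ are joined by a walk that avoids $v_i$, so they coincide. Hence every cycle lies within a single member of $T$. This makes $\cD$ flag with a chordal graph, contrary to the choice of $T$.

Now take a shortest cycle $v_1,c_1,v_2,\dots,v_k,c_k$ in the incidence graph. Because contexts share at most one variable, $k\ge3$. Call $v_2,\dots,v_{k-1}$ the \emph{inner} variables. By minimality, none of them lies in $c_k$. Nor is any of them adjacent to both $v_1$ and $v_k$ in the graph of $\cK$. For otherwise the resulting triangle would lie in a context that shares two variables with $c_k$, and so equals $c_k$.

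Prepare two qubits in the state $(|00\rangle+|11\rangle)/\sqrt2$. To measure a qubit at angle $\theta$ is to use the basis $(\cos\theta,\sin\theta)$, $(-\sin\theta,\cos\theta)$. Measurements of the two qubits at angles $\theta$ and $\theta'$ disagree with probability $\sin^2(\theta-\theta')$. Let $v_1$ measure the first qubit at angle $\pi/6$, and let $v_k$ measure the second at angle $-\pi/6$. Let each inner variable measure at angle $0$, using the second qubit if it is adjacent to $v_1$ and the first otherwise. Give every other variable only one outcome. By the previous paragraph, adjacent variables commute.

Consecutive inner variables always agree. Each of the pairs $v_1,v_2$ and $v_{k-1},v_k$ disagrees with probability $\frac14$, whereas $v_1,v_k$ disagrees with probability $\frac34$. Since $\frac34>\frac14+\frac14$, the set $T$ has no joint distribution.

Take the tensor product of these models over all such $T$. In its family $\mu$, only tree-covered sets have joint distributions. By compactness, there is a $\delta>0$ such that $\{c\mid d_{TV}(Q_c,\mu_c)\le\delta\}$ is tree-covered for every probability measure $Q$ on $\Omega$.

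Finally, take $N$ independent copies of this model, with each variable reporting all $N$ of its results. Let $R_c\subseteq(\Omega_c)^N$ consist of the sequences whose empirical distribution is within $\delta$ of $\mu_c$. By the law of large numbers, each $R_c$ has probability at least $1-\eps$ when $N$ is large. Any $\omega\in\Omega^N$ has an empirical distribution $Q$ on $\Omega$, and $T(\omega)=\{c\mid d_{TV}(Q_c,\mu_c)\le\delta\}$. This set is tree-covered, so the family is $\eps$-extreme.
\end{proof}

For example, arrange nine variables in a square, with the three rows and three columns as contexts. Any two rows and two columns contain a chordless cycle of length four, while three rows and one column are tree-covered. So $t=4$. Under the uniform prior, the supremum over commuting models of the least mutual information is therefore $\log\frac32$. The usual Peres--Mermin observables on this square give $\log\frac65$ (Grudka et al., 2014).

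\section{Concluding Remarks} \label{s:conclude}
\subsection{What a Metaspace Must Reveal}

Every consistent family has a metaspace on which the original variables are measurable, and whose outcome reveals no more than a random tree-covered set containing the context. This guarantee cannot be improved for any system of contexts, any prior, or any continuous convex measure of information. Nor can it be improved by restricting attention to the quantum models of Theorems \ref{th:orderfree} and \ref{th:commuting}. By Lemma \ref{lem:approx}, those models also attain exactly the largest rank of contextuality.

\subsection{Limitations}

The results concern consistent families whose contextual $\sigma$-algebras are generated by sets of variables. They do not cover Hammond's description of the double-slit experiment, in which the distribution of the point of impact changes with the context. The outcome sets that we construct are finite but very large, and we have not determined the worst case when their size is fixed.

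We have also not shown that commuting models approach the worst case on every compatibility graph. The last two paragraphs of the proof of Theorem \ref{th:commuting} reduce this to a qualitative question, which we leave open: if $\cK$ is flag and $T$ is not tree-covered, is there always a commuting model in which $T$ has no joint distribution?

\small

\begin{center}\textbf{References}\end{center}

\begin{description}

\item Atserias, Albert, and Phokion G. Kolaitis (2020) ``Consistency, Acyclicity, and Positive Semirings'' arXiv:2009.09488.

\item Auberson, G., G. Mahoux, S. M. Roy, and V. Singh (2004) ``Marginal Distributions in $(2N)$-Dimensional Phase Space and the Quantum $(N+1)$ Marginal Theorem'' \textit{Journal of Mathematical Physics} 45: 4832.

\item Avis, David, Paul Fischer, Astrid Hilbert, and Andrei Khrennikov (2009) ``Single, Complete, Probability Spaces Consistent with EPR--Bohm--Bell Experimental Data'' \textit{AIP Conference Proceedings} 1101: 294--301.

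\item Barrett, Jonathan, and Nicolas Gisin (2011) ``How Much Measurement Independence Is Needed to Demonstrate Nonlocality?'' \textit{Physical Review Letters} 106: 100406.

\item Beeri, Catriel, Ronald Fagin, David Maier, and Mihalis Yannakakis (1983) ``On the Desirability of Acyclic Database Schemes'' \textit{Journal of the ACM} 30: 479--513.

\item Bell, John S. (1964) ``On the Einstein Podolsky Rosen Paradox'' \textit{Physics} 1: 195--200.

\item Blackwell, David (1953) ``Equivalent Comparisons of Experiments'' \textit{Annals of Mathematical Statistics} 24: 265--272.

\item Carbonnel, Cl\'ement, Miguel Romero, and Stanislav \v Zivn\'y (2017) ``The Complexity of General-Valued CSPs Seen from the Other Side'' arXiv:1710.03148.

\item Dirac, Gabriel A. (1961) ``On Rigid Circuit Graphs'' \textit{Abhandlungen aus dem Mathematischen Seminar der Universit\"at Hamburg} 25: 71--76.

\item Goodman, Nathan, and Oded Shmueli (1984) ``The Tree Projection Theorem and Relational Query Processing'' \textit{Journal of Computer and System Sciences} 28: 60--79.

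\item Gottlob, Georg, Zolt\'an Mikl\'os, and Thomas Schwentick (2009) ``Generalized Hypertree Decompositions: NP-Hardness and Tractable Variants'' \textit{Journal of the ACM} 56 (6): article 30.

\item Greco, Gianluigi, and Francesco Scarcello (2012) ``Tree Projections and Structural Decomposition Methods: The Power of Local Consistency and Larger Islands of Tractability'' arXiv:1205.3321.

\item Grudka, Andrzej, Karol Horodecki, Micha\l\ Horodecki, \textit{et al.} (2014) ``Quantifying Contextuality'' \textit{Physical Review Letters} 112: 120401.

\item Hall, Michael J. W. (2011) ``Relaxed Bell Inequalities and Kochen--Specker Theorems'' \textit{Physical Review A} 84: 022102.

\item Hammond, Peter J. (2025a) ``Quantum Measurement Trees, I: Two Preliminary Examples of Induced Contextual Boolean Algebras'' arXiv:2509.22594.

\item Hammond, Peter J. (2025b) ``Quantum Measurement Trees, II: Quantum Observables as Ortho-Measurable Functions and Density Matrices as Ortho-Probability Measures'' arXiv:2509.22617.

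\item Hodkinson, Ian, and Martin Otto (2003) ``Finite Conformal Hypergraph Covers and Gaifman Cliques in Finite Structures'' \textit{Bulletin of Symbolic Logic} 9: 387--405.

\item Horodecki, Karol, Jingfang Zhou, Maciej Stankiewicz, \textit{et al.} (2022) ``The Rank of Contextuality'' arXiv:2205.10307.

\item Hubi\v cka, Jan, Mat\v ej Kone\v cn\'y, and Jaroslav Ne\v set\v ril (2022) ``All Those EPPA Classes (Strengthenings of the Herwig--Lascar Theorem)'' \textit{Transactions of the American Mathematical Society} 375: 7601--7667.

\item Kamenica, Emir, and Matthew Gentzkow (2011) ``Bayesian Persuasion'' \textit{American Economic Review} 101: 2590--2615.

\item Man\v cinska, Laura, and Thomas Vidick (2014) ``Unbounded Entanglement Can Be Needed to Achieve the Optimal Success Probability'' in \textit{Automata, Languages, and Programming (ICALP 2014)} (Springer), pp.\ 835--846.

\item Naor, Joseph, and Moni Naor (1993) ``Small-Bias Probability Spaces: Efficient Constructions and Applications'' \textit{SIAM Journal on Computing} 22: 838--856.

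\item Navascu\'es, Miguel, Yelena Guryanova, Matty J. Hoban, and Antonio Ac\'in (2015) ``Almost Quantum Correlations'' \textit{Nature Communications} 6: 6288.

\item Vorob$'$ev, Nikolai N. (1962) ``Consistent Families of Measures and Their Extensions'' \textit{Theory of Probability and its Applications} 7: 147--163.

\item Xu, Zhen-Peng, and Ad\'an Cabello (2019) ``Necessary and Sufficient Condition for Contextuality from Incompatibility'' \textit{Physical Review A} 99: 020103.

\end{description}
\end{document}
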